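\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\rmax}{r_{\max}}

\title{\textbf{\textsf{Reserves, Credit, and the Uniqueness\\ of Monetary Equilibrium}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper determines when the money-creation model of \citet{lee} has a unique equilibrium. Under Lee's curvature assumption, the stationary equilibrium is unique, with scarce as well as ample reserves, if the unsecured credit limit is at most an explicit multiple of labor income. The multiple is best possible. I also find the sharp bounds under which a threshold for interest on reserves separates the two regimes. Beyond them, Lee's threshold theorem fails. Under an additional condition, the real allocation is unique among all perfect-foresight equilibria and capital converges monotonically. In Lee's calibration this holds for every initial capital stock.
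\end{abstract}

\begin{quote}
Much is known about that model, but there is a loose end: only under special assumptions about bargaining power or decentralized market preferences has it been shown that the monetary steady state is unique. \hfill\textbf{\citet{wright}}
\end{quote}

\section{Introduction}

This paper asks whether a central bank that sets the short-term rate $i$, interest on reserves $i_r$, and a reserve requirement $\chi$ thereby determines the quantity of reserves and the real allocation. The setting is the model of \citet{lee}, which adds fractional reserve banks, capital, and unsecured credit to \citet{lw}.

Lee's main theoretical result, his Proposition 2, describes stationary equilibria by two numbers $\bar\iota_r$ and $\bar\Delta$. It states that an ample-reserves equilibrium exists exactly when $\bar\iota_r<i_r<i+\bar\Delta$, that there is only one of this type, and that a scarce-reserves equilibrium exists exactly when $i_r\le\bar\iota_r$. It leaves open whether the scarce-reserves equilibrium is unique. This is the regime that describes the United States before 2008, and Lee's comparative statics for it take uniqueness as a hypothesis. Nonstationary equilibria are defined but not characterized.

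Let $\bar b$ be the credit limit, and let $\underline W$ be the lowest stationary labor income compatible with free entry into banking. I obtain four results.
\begin{enumerate}
\item Under Lee's Assumption 1 on the cost of holding reserves, there is exactly one stationary equilibrium for each $0\le i_r<i+\bar\Delta$ whenever
\[
\bar b\le\beta(1+i)^2\,\frac{1-\chi}{\chi}\,\underline W .
\]
The bound does not involve preferences, bargaining power, or meeting probabilities in decentralized trade. In Lee's calibration it is 8.7 years of labor income.
\item This bound is best possible. So are two slightly larger bounds, one for each half of the threshold theorem. Above them the two regimes can coexist, and higher interest on reserves can eliminate excess reserves. The threshold theorem is therefore false in the generality in which it is stated.
\item The effect of credit on deposits and interest rates can be signed throughout the uniqueness region. The effect of interest on reserves on the lending rate is given by an exact elasticity condition and can have either sign.
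\item Under either of two further conditions, there is exactly one equilibrium path from the initial capital stock, and it converges to the stationary equilibrium. Some further condition is necessary, because a unique stationary equilibrium can attract a continuum of paths.
\end{enumerate}

The mechanism works through the total liquidity of buyers. When each bank holds more reserves, it can issue more deposits. Two forces act in the opposite direction. The deposit rate falls, because reserves are costly to manage. Also, free entry lowers the lending rate and raises the wage, so a given credit line buys less from sellers. Uniqueness is guaranteed exactly when these two forces never dominate.

\medskip
\noindent\textbf{Related Literature } The closest work is \citet{lee}. The model, the threshold equations, and the calibration are his, and the existence of stationary equilibria is already asserted there. Three other lines of research are relevant.

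The first concerns uniqueness of monetary steady states. \citet{wright} and \citet{gw} establish it for general preferences and trading mechanisms. \citet{gmw} show that money adjusts to credit so as to keep total liquidity constant, and I follow them in working with total liquidity. Here the cost of liquidity is itself an equilibrium price, so uniqueness also depends on the supply side.

The second concerns multiplicity in economies with banks. \citet{sw85} show that paying the market rate on reserves can produce a continuum of equilibria, and \citet{ss} find multiple steady states in a growth model with banks. \citet{lee2} obtains cycles and chaos under a money growth rule in a fractional reserve economy without capital. The multiplicity in this paper arises under an interest rate peg.

The third concerns distorted growth models, where \citet{coleman}, \citet{gh}, and \citet{dmr} study recursive equilibria by monotone methods. I work with equilibrium sequences, using the familiar shooting argument and the ordering of paths in planar competitive systems \citep{smith}. The new step is to show that the endogenous lending spread preserves this ordering.

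Section \ref{sec:model} restates the model and Section \ref{sec:results} gives the results. Section \ref{sec:quant} applies them to Lee's calibration, and Section \ref{sec:concl} lists what remains open. Proofs are in the Appendix.

\section{Model}\label{sec:model}

Each period has a decentralized market (DM) followed by a centralized market (CM). Policy is constant, with $i>0$, $i_r\ge0$, and $0<\chi<1$. The credit limit is $\bar b\ge0$. Write $R=1+i$, and let $R_d=1+i_d$ and $R_\ell=1+i_\ell$ be the gross rates on transaction deposits and loans. The optimality conditions below are derived in Section 3 of \citet{lee}.

\subsection{Households}

Households have discount factor $\beta\in(0,1)$ and period utility $\log C-\zeta N+u(q)-c(q)$. Here $\zeta>0$, $u',c'>0$, $u''<0\le c''$, $u(0)=c(0)=0$, and $u'(q^*)=c'(q^*)$ for some $q^*>0$. A household is a buyer with probability $\nu>0$. With probabilities $\sigma_1>0$, $\sigma_2>0$, and $\sigma_3\ge0$, a buyer meets a seller who takes only cash, only deposits and credit, or all three.

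Under \citet{kalai} bargaining with buyer share $\theta\in(0,1]$, the quantity $q$ costs $v(q)=(1-\theta)u(q)+\theta c(q)$ in utility. Put $v^*=v(q^*)$. The liquidity premium is defined by $\Lambda(v(q))=u'(q)/v'(q)-1$ for $q<q^*$, and $\Lambda=0$ on $[v^*,\infty)$. It is continuous, and strictly decreasing on $(0,v^*]$. I call $(u,c,\theta,\nu,\sigma_1,\sigma_2,\sigma_3)$ the \emph{DM primitives}, and I require $i<\nu\sigma_1\Lambda(0+)$, so that cash is held.

Let $m$ and $d\ge0$ be real cash and transaction deposits. In utility units, cash is $x=m/C$ and noncash liquidity is $y=(R_dd+\bar b)/C$. The portfolio conditions are
\begin{align}
i&=\nu\sigma_1\Lambda(x)+\nu\sigma_3\Lambda(x+y),\label{eq:cash}\\
\tau\equiv R/R_d-1&\ge\nu\sigma_2\Lambda(y)+\nu\sigma_3\Lambda(x+y),\quad\text{with equality if }d>0.\label{eq:dep}
\end{align}
Non-transaction deposits pay $i$. When $\tau=0$ the two kinds of deposit are perfect substitutes at the margin. As in Lee, households then hold the smallest $d$ satisfying \eqref{eq:dep}.

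\subsection{Banks and Firms}

There are $n$ banks. Each pays an entry cost $\kappa>0$, holds reserves $r\ge0$ at cost $\gamma(r)$, and lends $\ell$ at cost $\eta(\ell)$. Both cost functions are $C^1$ on $[0,\infty)$, vanish at zero together with their first derivatives, and have continuous positive second derivatives on $(0,\infty)$. Define
\[
a(r)=r\gamma'(r)-\gamma(r),\quad e(\ell)=\ell\eta'(\ell)-\eta(\ell),\quad g=a'=r\gamma'',\quad h=e'=\ell\eta''.
\]
Assume that $a(\rmax)=e(\ell_0)=\kappa$ for some $\rmax$ and $\ell_0$, and let $\bar\Delta=\gamma'(\rmax)$. With $\mu$ the multiplier on the reserve requirement, bank optimality, free entry, and loan market clearing give
\begin{gather}
R_\ell=R+\eta'(\ell),\qquad R_d=R-\chi\mu>0,\qquad \mu=\gamma'(r)+i-i_r\ge0,\label{eq:foc}\\
nr\ge\chi d,\quad\text{with equality if }\mu>0,\label{eq:rr}\\
a(r)+e(\ell)=\kappa,\qquad n\ell=K.\label{eq:entry}
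\end{gather}
Reserves are \emph{ample} if $nr>\chi d$ and \emph{scarce} otherwise.

Firms finance their capital $K$ with loans and produce $Nf(k)$, where $k=K/N$. The function $f$ is $C^2$ on $(0,\infty)$, with $f''<0<f'$, $f(0+)=f'(\infty)=0$, and $f'(0+)=f(\infty)=\infty$. Capital depreciates at rate $\delta\in(0,1]$, and the wage is $w(k)=f(k)-kf'(k)$. Labor supply, the resource constraint, and the firm's condition combined with the Fisher equation are
\begin{gather}
\zeta C_t=w(k_t),\qquad C_t+K_{t+1}=N_tf(k_t)+(1-\delta)K_t,\label{eq:res}\\
f'(k_{t+1})+1-\delta=\frac{R_{\ell,t+1}}{\beta R}\,\frac{C_{t+1}}{C_t}.\label{eq:euler}
\end{gather}

\subsection{Equilibrium}

\begin{definition}
Given $K_0>0$, an equilibrium is a sequence of real quantities and interest rates with $K_t,C_t,N_t>0$ that satisfies \eqref{eq:cash}--\eqref{eq:entry} for $t\ge1$, \eqref{eq:res}--\eqref{eq:euler} for $t\ge0$, and $\beta^tK_t\to0$. A stationary equilibrium is a constant sequence of this kind, with $K_0$ free.
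\end{definition}

These are the real allocations of Lee's monetary equilibria with active banks. A peg leaves the initial price level undetermined \citep{sw75}, so uniqueness always refers to real quantities and interest rates. As in Lee's system of equations, non-transaction deposits $s=K+nr-d$ are a residual, and I do not restrict the sign of $s$ or of $i_d$. Adding such restrictions could only remove equilibria. The equilibria constructed in Propositions \ref{prop:sharp} and \ref{prop:sink} have $s>0$ and $i_d>0$.

For $i_r<i+\bar\Delta$, let $r_0$ solve $\gamma'(r_0)=\max\{0,i_r-i\}$. Equations \eqref{eq:foc} and \eqref{eq:entry} make $\ell$, $R_\ell$, $R_d$, and $\tau$ functions of $r$. Define
\[
I=\{r\in[r_0,\rmax):R_d(r)>0\},\qquad T(r)=\frac{R_d(r)\,r}{\chi\,\ell(r)}.
\]
The set $I$ is an interval containing $r_0$. The quantity $T$ is the largest deposit balance, including interest, that banks can supply per unit of capital.

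\begin{lemma}\label{lem:static}
There is a continuous nonincreasing function $D:[0,\infty)\to[0,v^*]$, depending only on $i$ and the DM primitives, with $D(0)=v^*$ and strictly decreasing where positive, such that the following holds for all $K,C>0$. If $i_r\ge i+\bar\Delta$, then \eqref{eq:cash}--\eqref{eq:entry} have no solution. Otherwise their solutions correspond one to one to the points $r\in I$ with
\begin{equation}\label{eq:static}
T(r)K+\bar b\ge C\,D(\tau(r)),\quad\text{with equality if }r>r_0.
\end{equation}
Reserves are ample if and only if $r=r_0>0$ and the inequality is strict.
\end{lemma}

The function $D$ is the demand for noncash liquidity. Everything about decentralized trade, including substitution between cash and deposits, enters through it.

\section{Results}\label{sec:results}

\subsection{Stationary Equilibria}

In a stationary equilibrium, $r$ determines the production side:
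\[
f'(k)+1-\delta=\frac{R_\ell(r)}{\beta R},\quad C=\frac{w(k)}{\zeta},\quad N=\frac{C}{f(k)-\delta k},\quad K=kN,\quad W=w(k)N.
\]
Regard these as functions of $r\in[0,\rmax)$. They do not depend on $i_r$, $\chi$, $\bar b$, or the DM primitives. The supply and the excess supply of noncash liquidity are
\[
S(r)=\frac{T(r)K(r)+\bar b}{C(r)},\qquad Z(r)=S(r)-D(\tau(r)).
\]
By Lemma \ref{lem:static}, stationary equilibria are the solutions $r\in I$ of
\begin{equation}\label{eq:comp}
Z(r)\ge0,\qquad (r-r_0)Z(r)=0.
\end{equation}
The Appendix shows that $S'(r)$ has the sign of $B(r)-\bar b$, where
\[
B(r)=\beta RW\,(E+T\omega),\qquad E=\frac{R_d}{\chi g}-1,\qquad
\omega=\frac1h+\frac{w}{\beta Rk(f-\delta k)|f''|}>0.
\]
This leads to an exact criterion, which needs no curvature assumption.

\begin{proposition}\label{prop:exact}
Fix everything except the DM primitives, with $i_r<i+\bar\Delta$. There is at most one stationary equilibrium for every choice of DM primitives if and only if $\bar b\le B(r)$ for all $r\in I\setminus\{r_0\}$. If this condition fails, some DM primitives give a continuum of scarce-reserves equilibria, and others give arbitrarily many at which $Z'\ne0$.
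\end{proposition}

Equilibria with $Z'\ne0$ survive small changes in the parameters, so the multiplicity is not a knife-edge case. To make the criterion explicit I use Lee's Assumption 1, imposed at every reserve level compatible with free entry.

\begin{assumption}\label{as:one}
$\gamma'(r)+r\gamma''(r)<1$ for $0<r<\rmax$.
\end{assumption}

Let $\underline W=\inf_{0\le r<\rmax}W(r)>0$. This number does not depend on $\gamma$, because $W$ depends on $r$ only through $\ell\in(0,\ell_0]$. Define $b_1<b_2<b_3$ by
\[
b_1=(R-\chi R)\frac{\beta R\,\underline W}{\chi},\qquad
b_2=(R-\chi)\frac{\beta R\,\underline W}{\chi},\qquad
b_3=R\,\frac{\beta R\,\underline W}{\chi}.
\]
In the present notation, Lee's threshold is $\bar\iota_r=i+\gamma'(\bar r)$, where $\bar r\in[0,\rmax)$ solves
\begin{equation}\label{eq:thr}
\frac{R\,\bar r\,K(\bar r)}{\chi\,\ell(\bar r)}=\max\{0,\;v^*C(\bar r)-\bar b\}.
\end{equation}

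\begin{proposition}\label{prop:main}
Under Assumption \ref{as:one}, a stationary equilibrium exists if and only if $i_r<i+\bar\Delta$. Equation \eqref{eq:thr} has exactly one solution when $\bar b\le b_3$. Moreover:
\begin{enumerate}
\item[(i)] If $\bar b\le b_1$, the stationary equilibrium is unique for every $i_r\in[0,i+\bar\Delta)$.
\item[(ii)] If $\bar b\le b_2$, a stationary equilibrium with scarce reserves exists if and only if $i_r\le\bar\iota_r$.
\item[(iii)] If $\bar b\le b_3$, a stationary equilibrium with ample reserves exists if and only if $\bar\iota_r<i_r<i+\bar\Delta$, and there is only one of this type.
\end{enumerate}
\end{proposition}

Part (i) supplies the uniqueness that Lee's comparative statics assume. Parts (ii) and (iii) recover his threshold theorem under restrictions that he does not impose. The next result shows that the restrictions are needed and that none of the three bounds can be raised.

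\begin{proposition}\label{prop:sharp}
Fix $(f,\eta,\kappa,\beta,\delta,\zeta,i,\chi)$, and suppose the elasticity of substitution between capital and labor is at most $2$. In each case below there are DM primitives and a cost function $\gamma$ satisfying Assumption \ref{as:one} with the stated property.
\begin{enumerate}
\item[(i)] If $\bar b>b_1$, there is a continuum of stationary equilibria at $i_r=0$.
\item[(ii)] If $\bar b>b_2$, stationary equilibria with ample and with scarce reserves coexist at some $i_r$.
\item[(iii)] If $\bar b>b_3$, the set of $i_r$ that admit a stationary equilibrium with ample reserves is not an interval.
\end{enumerate}
If Assumption \ref{as:one} is dropped, the properties in (i) and (ii) can be obtained for every $\bar b\ge0$, with $\gamma$ a power function.
\end{proposition}

Parts (ii) and (iii) contradict Lee's Proposition 2, however the threshold is defined. His proof excludes scarce reserves above the threshold by an argument that examines only allocations with $i_d=i$. It also uses that deposits per bank fall with $i_r$, which need not be true when credit covers most of a purchase.

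\subsection{Credit and Pass-through}

Lee's Proposition 4 signs the effects of credit under scarce reserves, assuming that the equilibrium is unique and that $\bar b$ or $\sigma_3$ is small. The bound $b_1$ can replace both hypotheses.

\begin{proposition}\label{prop:cs}
Let Assumption \ref{as:one} hold and $\bar b\le b_1$. Consider stationary equilibria with $d>0$ and $i_d<i$.
\begin{enumerate}
\item[(i)] A higher $\bar b$ strictly raises $i_d$ and $i_\ell$ and strictly lowers $d$ and $K$.
\item[(ii)] If $D$ is $C^1$ near the equilibrium value of $\tau$, then $\partial i_\ell/\partial i_r$ has the sign of
\[
\frac{R_dd}{R_dd+\bar b}-\epsilon_D,\qquad\text{where }\epsilon_D=-\frac{(1+\tau)D'(\tau)}{D(\tau)}.
\]
\end{enumerate}
\end{proposition}

Part (ii) compares the share of deposits in noncash liquidity with the elasticity of liquidity demand with respect to $R_d$. If demand is inelastic, better remunerated deposits let households hold a smaller principal. Banks then hold fewer reserves, and the lending rate must rise to cover the entry cost.

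For example, let $\theta=1$, $c(q)=q$, and $\sigma_3=0$, and write $\varphi=-qu''/u'$. Then $\tau=\nu\sigma_2(u'(D)-1)$, so $\epsilon_D=(1+\tau)/(\nu\sigma_2\varphi u')\le1/(\nu\sigma_2\varphi)$. If $\bar b=0$ and $\nu\sigma_2\varphi>1$, the lending rate rises with $i_r$. The negative sign in Lee's Proposition 7(ii) thus requires the elasticity condition.

\subsection{Nonstationary Equilibria}

The relation $\zeta C=w(k)$ is an increasing bijection of $(0,\infty)$. Use it to write the gross average and marginal products of capital as strictly decreasing functions of consumption:
\[
G(C)=f(k)/k+1-\delta,\qquad M(C)=f'(k)+1-\delta<G(C).
\]
Let $L=(1-\chi)R^2/\chi$, so that $b_1=\beta L\underline W$. Let $\underline K$ be the value of $K(r)$ at $r=0$.

\begin{proposition}\label{prop:global}
Let Assumption \ref{as:one} hold, $\bar b\le b_1$, $i_r<i+\bar\Delta$, and $K_0>0$. Suppose that either
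\begin{enumerate}
\item[(a)] $\ell\eta''(\ell)\le R+\eta'(\ell)$ on $(0,\ell_0]$ and $\bar b\le L\min\{K_0,\underline K\}$, or
\item[(b)] $\bar b>0$ and $v^*G(\bar b/v^*)\le L$.
\end{enumerate}
Then there is exactly one equilibrium from $K_0$. It converges to the stationary equilibrium, and $K_t$ is monotone.
\end{proposition}

Every quadratic $\eta$ satisfies the first inequality in (a). Condition (b) restricts neither $\eta$ nor $K_0$. The proposition allows the reserve requirement to bind at some dates and be slack at others. Conditions (a) and (b) cannot simply be omitted.

\begin{proposition}\label{prop:sink}
There is an economy with Cobb--Douglas production and $\bar b=0$, satisfying Assumption \ref{as:one}, in which a continuum of equilibria starts from every $K_0$ near the unique stationary capital stock.
\end{proposition}

In that economy, high expected consumption raises the demand for deposits. Banks earn more on deposits and lend more cheaply, which supports the expected growth in consumption. Conditions (a) and (b) limit the strength of this feedback.

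\section{Quantitative Analysis}\label{sec:quant}

Lee's annual benchmark has $i=0.0593$, $\chi=0.1111$, $\bar b=0.0555$, $\beta=0.9709$, $\delta=0.0825$, $\zeta=2.4949$, $\kappa=0.0122$, and $\theta=1$. The functional forms are $f(k)=k^{1/3}$, $\eta(\ell)=0.0173\,\ell^2$, $\gamma(r)=0.0018\,r^{1.5}$, $c(q)=q$, and $u'(q)=0.0156\,(q+0.0001)^{-3.3145}$. All the relevant quantities have closed forms. Their rounded values are as follows.
\begin{center}
\begin{tabular}{cccccccccc}
\hline
$\rmax$&$\ell_0$&$\bar\Delta$&$\underline W$&$\underline K$&$b_1$&$b_2$&$b_3$&$L$&$v^*G(\bar b/v^*)$\\
\hline
5.7&0.84&0.0064&0.341&1.21&2.97&2.99&3.34&8.98&0.80\\
\hline
\end{tabular}
\end{center}

Assumption \ref{as:one} holds because $\gamma'+r\gamma''\le1.5\,\bar\Delta<0.01$. The bound $b_1$ is more than fifty times the calibrated credit limit, and condition (b) holds. Hence, for every $i_r\in[0,i+\bar\Delta)$ and every $K_0>0$, the benchmark economy has exactly one equilibrium, and it converges. By condition (a), the same is true for any other credit limit $\bar b\le b_1$ when $K_0\ge\bar b/L$. The counterexamples in Proposition \ref{prop:sharp} therefore do not affect Lee's benchmark.

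\section{Concluding Remarks}\label{sec:concl}

In Lee's model, the policy rates and the reserve requirement determine the stationary allocation unless the cost of reserves is very convex or credit is very large relative to labor income. This paper gives the exact boundary and extends uniqueness to transition paths.

Two questions remain. Conditions (a) and (b) for the dynamic result are sufficient, and I do not claim that they are best possible. Also, like Lee, I take the Euler equation for non-transaction deposits to hold with equality. A corner at which banks issue only transaction deposits would be a third regime and would need a separate analysis.

\begin{thebibliography}{99}
\bibitem[Coleman(1991)]{coleman} Coleman, W. J. (1991). Equilibrium in a production economy with an income tax. \emph{Econometrica} 59, 1091--1104.
\bibitem[Datta, Mirman and Reffett(2002)]{dmr} Datta, M., L. J. Mirman and K. L. Reffett (2002). Existence and uniqueness of equilibrium in distorted dynamic economies with capital and labor. \emph{Journal of Economic Theory} 103, 377--410.
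\bibitem[Greenwood and Huffman(1995)]{gh} Greenwood, J. and G. W. Huffman (1995). On the existence of nonoptimal equilibria in dynamic stochastic economies. \emph{Journal of Economic Theory} 65, 611--623.
\bibitem[Gu, Mattesini and Wright(2016)]{gmw} Gu, C., F. Mattesini and R. Wright (2016). Money and credit redux. \emph{Econometrica} 84, 1--32.
\bibitem[Gu and Wright(2016)]{gw} Gu, C. and R. Wright (2016). Monetary mechanisms. \emph{Journal of Economic Theory} 163, 644--657.
\bibitem[Kalai(1977)]{kalai} Kalai, E. (1977). Proportional solutions to bargaining situations: Interpersonal utility comparisons. \emph{Econometrica} 45, 1623--1630.
\bibitem[Lagos and Wright(2005)]{lw} Lagos, R. and R. Wright (2005). A unified framework for monetary theory and policy analysis. \emph{Journal of Political Economy} 113, 463--484.
\bibitem[Lee(2023)]{lee2} Lee, H. (2023). On the instability of fractional reserve banking. arXiv:2305.14503.
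\bibitem[Lee(2024)]{lee} Lee, H. (2024). Money creation and banking: Theory and evidence. arXiv:2109.15096, draft of June 2024.
\bibitem[Sargent and Wallace(1975)]{sw75} Sargent, T. J. and N. Wallace (1975). ``Rational'' expectations, the optimal monetary instrument, and the optimal money supply rule. \emph{Journal of Political Economy} 83, 241--254.
\bibitem[Sargent and Wallace(1985)]{sw85} Sargent, T. J. and N. Wallace (1985). Interest on reserves. \emph{Journal of Monetary Economics} 15, 279--290.
\bibitem[Schreft and Smith(1997)]{ss} Schreft, S. L. and B. D. Smith (1997). Money, banking, and capital formation. \emph{Journal of Economic Theory} 73, 157--182.
\bibitem[Smith(1998)]{smith} Smith, H. L. (1998). Planar competitive and cooperative difference equations. \emph{Journal of Difference Equations and Applications} 3, 335--357.
\bibitem[Wright(2010)]{wright} Wright, R. (2010). A uniqueness proof for monetary steady state. \emph{Journal of Economic Theory} 145, 382--391.
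\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:static}]
\textbf{Part 1} (Households). Fix $y\ge0$. The right side of \eqref{eq:cash} exceeds $i$ for small $x$, decreases strictly on $(0,v^*]$, and is zero from $v^*$ on. So \eqref{eq:cash} has a unique solution $x(y)$, which is continuous and nonincreasing in $y$. At $x=x(y)$, the right side of \eqref{eq:dep} is zero for $y\ge v^*$, and it can be written as
\[
P(y)=\nu\sigma_2\Lambda(y)+i-\nu\sigma_1\Lambda(x(y)).
\]
Thus $P$ is continuous and strictly decreasing on $(0,v^*]$. Let $D$ be its inverse on $[0,P(0+))$, and let $D=0$ elsewhere. With the convention at $\tau=0$, condition \eqref{eq:dep} becomes $R_dd=\max\{0,CD(\tau)-\bar b\}$.

\textbf{Part 2} (Banks). Since $K>0$, we have $\ell>0$ and hence $r<\rmax$. Then $\mu\ge0$ holds if and only if $i_r<i+\bar\Delta$ and $r\ge r_0$. Each $r\in I$ determines all other variables, and only \eqref{eq:rr} remains. Multiplied by $R_d/\chi$, it reads
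\[
TK\ge\max\{0,CD(\tau)-\bar b\},\quad\text{with equality if }\mu>0.
\]
If $r>r_0$, both $\mu$ and $T$ are positive, and this is \eqref{eq:static} with equality. If $r=r_0$, either $\mu=0$ or $T=0$, and in both cases it is the inequality in \eqref{eq:static}. Reserves are ample exactly when $TK$ exceeds both terms in the maximum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
\textbf{Part 1} (The slope of supply). For $r>0$, free entry gives $\ell'=-g/h$. Therefore $R_\ell'=-g/\ell$, $R_d'=-\chi g/r$, and
\begin{equation}\label{eq:Tprime}
T'=\frac{R_d}{\chi\ell}-\frac g\ell+\frac{Tg}{h\ell}=\frac g\ell\Big(E+\frac Th\Big).
\end{equation}
Also $k'=g/(\beta R\ell|f''|)$. From $dw/dk=k|f''|$, $K/C=k/(f-\delta k)$, and $k/w=K/W$, we get
\begin{equation}\label{eq:CK}
\frac{C'}{C}=\frac g\ell\,\frac{K}{\beta RW}>0,\qquad
\frac{(K/C)'}{K/C}=\frac g\ell\Big(\omega-\frac1h\Big)>0.
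\end{equation}
In particular $K(r)$ is strictly increasing. Combining these formulas,
\begin{equation}\label{eq:Sprime}
S'=\frac{gK}{\ell C}\Big(E+T\omega-\frac{\bar b}{\beta RW}\Big)=\frac{gK}{\beta R\ell CW}\,\big(B(r)-\bar b\big).
\end{equation}

\textbf{Part 2} (Sufficiency). Under the stated condition, $S$ is nondecreasing on $I$. Suppose $r_1<r_2$ both solve \eqref{eq:comp}. Then $D(\tau(r_2))=S(r_2)>0$. As $\tau$ is strictly increasing, $D(\tau(r_1))>D(\tau(r_2))$. Hence $Z(r_1)<Z(r_2)=0$, a contradiction.

\textbf{Part 3} (Constructing DM primitives). Take $\theta=1$, $c(q)=q$, $\sigma_3=0$, and any $\nu,\sigma_1,\sigma_2$. Let $P:[0,\infty)\to(-\nu\sigma_2,\infty)$ be any $C^1$ function that has a zero and satisfies $P'<0$ and $P(0)>i\sigma_2/\sigma_1$. Then
\begin{equation}\label{eq:u}
u(q)=q+\frac1{\nu\sigma_2}\int_0^qP(y)\,dy
\end{equation}
satisfies all the assumptions. For these primitives, $v^*$ is the zero of $P$ and $D=P^{-1}$ on $[0,P(0)]$.

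\textbf{Part 4} (Necessity). If the condition fails, then $S'<0$ on a nondegenerate compact interval $I'\subset I\setminus\{r_0\}$. On $I'$ we have $S,\tau,\tau'>0$. Let $\tilde S$ be any positive $C^1$ function on $I'$ with negative derivative. Then $\tau\circ\tilde S^{-1}$ is positive and $C^1$, with negative derivative, on a compact subinterval of $(0,\infty)$. Extend it to a function $P$ as in Part 3. This gives $Z=S-\tilde S$ on $I'$.

With $\tilde S=S$, every point of $I'$ is a scarce-reserves equilibrium. With $\tilde S(r)=S(r)+\varepsilon\sin(jr)$, where $j$ is large and then $\varepsilon>0$ is small, $Z$ has as many simple zeros as desired.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\textbf{Part 1} (Existence). By Lemma \ref{lem:static} we may suppose $i_r<i+\bar\Delta$. Assumption \ref{as:one} gives $g<1$ and
\[
R_d-\chi g=(1-\chi)R+\chi i_r+\chi(1-\gamma'-g)>(1-\chi)R+\chi i_r.
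\]
So $R_d$ is bounded away from zero, $I=[r_0,\rmax)$, and for $r>0$
\begin{equation}\label{eq:E}
E>\frac{(1-\chi)R+\chi i_r}{\chi}.
\end{equation}
As $r\to\rmax$, we have $\ell\to0$, while $K$ and $C$ have finite positive limits. Thus $T\to\infty$ and $Z\to\infty$. Either $Z(r_0)\ge0$, or $Z$ has a zero in $(r_0,\rmax)$. In both cases \eqref{eq:comp} has a solution.

\textbf{Part 2} (Uniqueness). By \eqref{eq:E}, $B>b_1$ for every $i_r\ge0$, and $B>b_2$ for every $i_r\ge i$. Proposition \ref{prop:exact} gives (i). It also gives uniqueness whenever $\bar b\le b_2$ and $i_r\ge i$.

\textbf{Part 3} (The threshold). On $[0,\rmax)$ define
\[
J(r)=\frac1{C(r)}\Big(\frac{R\,r\,K(r)}{\chi\,\ell(r)}+\bar b\Big).
\]
This function does not depend on $i_r$ and tends to infinity at $\rmax$. If $i_r>i$, then $R_d(r_0)=R$, so $Z(r_0)=J(r_0)-v^*$. Hence an ample-reserves equilibrium exists if and only if
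\begin{equation}\label{eq:ample}
i<i_r<i+\bar\Delta\quad\text{and}\quad J(r_0)>v^*,
\end{equation}
and it is then determined by $r=r_0$. The calculation of \eqref{eq:Sprime}, with the constant $R$ in place of $R_d$, gives
\begin{equation}\label{eq:Jprime}
J'=\frac{gK}{\ell C}\Big(\frac{R}{\chi g}+\frac{Rr}{\chi\ell}\,\omega-\frac{\bar b}{\beta RW}\Big).
\end{equation}
This is positive when $\bar b\le b_3$, because $g<1$. Equation \eqref{eq:thr} says that either $\bar r=0$ and $J(0)\ge v^*$, or $\bar r>0$ and $J(\bar r)=v^*$. It therefore has exactly one solution, and \eqref{eq:ample} is equivalent to $\bar\iota_r<i_r<i+\bar\Delta$. This proves (iii).

Finally let $\bar b\le b_2$. If $i_r\le\bar\iota_r$, a stationary equilibrium exists and by (iii) its reserves are scarce. If $\bar\iota_r<i_r<i+\bar\Delta$, then $i_r>i$, and by Part 2 the ample-reserves equilibrium is the only one. This proves (ii).
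\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\textbf{Part 1} (Labor income). Let $\epsilon_f=f'w/(kf|f''|)\le2$ be the elasticity of substitution. Since $W=w^2/[\zeta(f-\delta k)]$ and $f\ge kf'$,
\[
\frac{d\log W}{dk}=\frac{2f'}{\epsilon_ff}-\frac{f'-\delta}{f-\delta k}\ge\Big(\frac2{\epsilon_f}-1\Big)\frac{f'}f\ge0.
\]
Thus $\underline W$ is attained at $r=0$, where $\ell=\ell_0$.

\textbf{Part 2} (Constructing $\gamma$). Let $\hat r,\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2<1$. Choose $0<\alpha<\gamma_2$ with $\gamma_1+\gamma_2+2\alpha<1$, and set
\begin{equation}\label{eq:gamma}
g(r)=\begin{cases}\gamma_2(r/\hat r)^{\gamma_2/\gamma_1},&r\le\hat r,\\[2pt]
(\gamma_2-\alpha)(\hat r/r)^{1/\alpha}+\alpha\hat r/r,&r\ge\hat r,\end{cases}
\qquad \gamma'(r)=\int_0^r\frac{g(z)}z\,dz,
\end{equation}
with $\gamma(0)=0$. Then $\gamma'(\hat r)=\gamma_1$ and $g(\hat r)=\gamma_2$. Everywhere $g\le\gamma_2$ and $\gamma'<\gamma_1+2\alpha$, so Assumption \ref{as:one} holds. The function $a(r)=\int_0^rg$ is unbounded, so $\rmax$ exists.

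Now take $\hat r=\gamma_1=\varepsilon$ and $\gamma_2=1-2\varepsilon$, and let $\varepsilon\to0$. Since $a(\hat r)\le\varepsilon^2$, at $r=\hat r$ we have $\ell\to\ell_0$, $W\to\underline W$, $g\to1$, and $r\omega/\ell\to0$. In what follows $\varepsilon$ is small.

\textbf{Part 3} (The three cases). For (i), let $i_r=0$. Then $R_d(\hat r)\to R-\chi i$, so $B(\hat r)\to b_1<\bar b$. Apply Part 4 of the proof of Proposition \ref{prop:exact} on a short interval around $\hat r$.

For (ii), let $i_r=i+\varepsilon$. Then $r_0=\hat r$, $R_d(\hat r)=R$, and $B(\hat r)\to b_2<\bar b$. So $S(r_1)<S(\hat r)$ for some $r_1$ slightly above $\hat r$. In \eqref{eq:u}, choose $P$ with $P(S(r_1))=\tau(r_1)$ and with its zero $v^*$ in $(S(r_1),S(\hat r))$. Then $Z(\hat r)>0$ and $Z(r_1)=0$. The first point is an ample-reserves equilibrium and the second is a scarce-reserves equilibrium.

For (iii), $\bar b>b_3$ and \eqref{eq:Jprime} give $J'(\hat r)<0$. Choose DM primitives with $v^*=J(\hat r)$. By \eqref{eq:ample}, an ample-reserves equilibrium exists for $i_r$ just below $i+\varepsilon$, and none exists just above it. One exists again for $i_r$ just below $i+\bar\Delta$, because $J\to\infty$.

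In the equilibria near $\hat r$, $r/\ell$ is small, so $s\ge n(\ell+r-r/\chi)>0$. Also $i_d\ge(1-\chi)i-\chi\gamma'(r)>0$ there. In the ample-reserves equilibria near $\rmax$, we have $i_d=i$, and $s>0$ because $nr\to\infty$ while $d$ is bounded.

\textbf{Part 4} (Without Assumption \ref{as:one}). Let $\gamma'(r)=\varepsilon(r/\varepsilon)^{2R/(\chi\varepsilon)}$ and $\hat r=\varepsilon$. Then $\gamma'(\hat r)=\varepsilon$ and $g(\hat r)=2R/\chi$. For $i_r\in\{0,i+\varepsilon\}$ this gives $E(\hat r)\le-1/2$, while $T\omega\to0$ as before. Hence $B(\hat r)<0\le\bar b$ for small $\varepsilon$, and the arguments for (i) and (ii) apply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cs}]
The conditions $d>0$ and $i_d<i$ mean that $r>r_0$, so $Z(r)=0$. By \eqref{eq:Sprime} and \eqref{eq:E}, $S'>0$, so $Z$ is strictly increasing in $r$. It is also strictly increasing in $\bar b$. A higher $\bar b$ therefore lowers $r$. Part (i) follows because $R_d$ and $R_\ell$ are strictly decreasing in $r$, while $K$ and $d=rK/(\chi\ell)$ are strictly increasing.

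At fixed $r$, the rate $i_r$ enters $Z$ only through $R_d$, with $\partial R_d/\partial i_r=\chi$. In equilibrium $TK=R_dd$ and $CD=R_dd+\bar b$, so
\[
\frac{\partial Z}{\partial i_r}=\frac{\chi}{R_d}\Big(\frac{TK}{C}-\epsilon_DD\Big)
=\frac{\chi D}{R_d}\Big(\frac{R_dd}{R_dd+\bar b}-\epsilon_D\Big).
\]
Since $Z'>0$ and $R_\ell'<0$, the implicit function theorem gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $K^*$ be the unique stationary capital stock and put $K_m=\min\{K_0,\underline K\}$. By \eqref{eq:CK}, $K^*\ge K_m$. In this proof $K$ and $C$ are free variables.

\textbf{Part 1} (A planar system). By \eqref{eq:Tprime} and \eqref{eq:E}, $T$ increases strictly to infinity on $I$. So \eqref{eq:static} has a unique solution $\mathbf r(K,C)$. It is continuous, nonincreasing in $K$, and nondecreasing in $C$.

Let $\Gamma(K,C)=G(C)K-C$. This is strictly increasing in $K$, and it decreases strictly from $+\infty$ to $-\infty$ in $C$. Define $\hat C(K)<\bar C(K)$ by
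\[
\Gamma(K,\hat C(K))=K,\qquad \Gamma(K,\bar C(K))=0.
\]
We have $G(\hat C)=1+\hat C/K>1$, and both functions are continuous and strictly increasing. Also $\hat C\to0$ as $K\to0$. Since $G(\infty)<1$, the function $\hat C$ is bounded, so $G(\hat C)\to1$ as $K\to\infty$. Put
\[
\Phi(K,C)=\frac{C}{\beta R\,M(C)}\;R_\ell\big(\mathbf r(K,\min\{C,\bar C(K)\})\big).
\]
The truncation is inactive whenever next period's capital is positive. Equilibria are therefore the positive solutions of
\begin{equation}\label{eq:sys}
K_{t+1}=\Gamma(K_t,C_t),\qquad \Phi(K_{t+1},C_{t+1})=C_t
\end{equation}
with $\beta^tK_t\to0$.

Define $C^-$ and $C^+$ by $\beta RM(C^-)=R+\eta'(\ell_0)$ and $\beta M(C^+)=1$. Note that $C^-=\hat C(\underline K)$. Because $R\le R_\ell\le R+\eta'(\ell_0)$,
\begin{equation}\label{eq:ends}
\Phi(K,C)<C\ \text{ if }C<C^-,\qquad \Phi(K,C)>C\ \text{ if }C>C^+.
\end{equation}
The zeros of $\Phi(K,\hat C(K))-\hat C(K)$ are the stationary capital stocks, so $K^*$ is the only one. This expression is negative for small $K$. It is positive for large $K$, since then $M(\hat C)<G(\hat C)<1/\beta$. Hence
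\begin{equation}\label{eq:sign}
\Phi(K,\hat C(K))-\hat C(K)\ \text{ has the sign of }\ K-K^*.
\end{equation}

\textbf{Part 2} (Monotonicity of the Euler equation). Fix $K\ge K_m$. I show that $\Phi(K,\cdot)$ is strictly increasing. Since $M$ is decreasing, it suffices to prove
\[
C_1R_\ell(r_1)<C_2R_\ell(r_2)\quad\text{for }C_1<C_2\le\bar C(K),\ \text{where }r_j=\mathbf r(K,C_j).
\]
This is clear if $r_1=r_2$, so let $r_1<r_2$. Then \eqref{eq:static} holds with equality at $r_2$. Let $Q(r)=(T(r)K+\bar b)R_\ell(r)$. By \eqref{eq:E}, $ER_\ell>L$, so on $(r_1,r_2)$
\[
\frac\ell g\,Q'=\Big(E+\frac Th\Big)KR_\ell-TK-\bar b\;>\;LK+\frac{R_\ell}{h}\,TK-TK-\bar b.
\]
Under (a), the right side is nonnegative because $R_\ell\ge h$ and $LK\ge\bar b$. Under (b), equality in \eqref{eq:static} gives $C_2\ge\bar b/v^*$. The right side is again nonnegative, because
\[
T(r)K+\bar b\le T(r_2)K+\bar b\le v^*C_2\le v^*G(C_2)K\le v^*G(\bar b/v^*)K\le LK.
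\]
Thus $Q(r_1)<Q(r_2)$. As $D(\tau(r_1))\ge D(\tau(r_2))>0$,
\[
C_1R_\ell(r_1)\le\frac{Q(r_1)}{D(\tau(r_1))}<\frac{Q(r_2)}{D(\tau(r_2))}=C_2R_\ell(r_2).
\]

By \eqref{eq:ends}, $\Phi(K,\cdot)$ is then a bijection of $(0,\infty)$. As long as $K_{t+1}\ge K_m$, system \eqref{eq:sys} determines $C_{t+1}$ and $K_{t+2}$ uniquely and continuously from $(K_t,C_t)$. Moreover,
\begin{equation}\label{eq:step}
\begin{aligned}
K_{t+1}\le\min\{K_t,K^*\}&\ \Longrightarrow\ K_{t+2}\le K_{t+1},\\
K_{t+1}\ge\max\{K_t,K^*\}&\ \Longrightarrow\ K_{t+2}\ge K_{t+1},
\end{aligned}
\end{equation}
with strict conclusions if $K_{t+1}\ne K_t$. Indeed, in the first case \eqref{eq:sign} gives
\[
\Phi(K_{t+1},C_{t+1})=C_t\ge\hat C(K_t)\ge\hat C(K_{t+1})\ge\Phi(K_{t+1},\hat C(K_{t+1})).
\]
So $C_{t+1}\ge\hat C(K_{t+1})$, strictly if $K_{t+1}<K_t$. The second case is symmetric.

\textbf{Part 3} (Bounds). Consider any equilibrium. By \eqref{eq:ends},
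\begin{equation}\label{eq:Cbd}
\min\{C_t,C^-\}\le C_{t+1}\le\max\{C_t,C^+\},
\end{equation}
so consumption stays in a compact subset of $(0,\infty)$.

Suppose $K_{t+1}<K_m\le K_t$ for some $t$, and put $C_m=\hat C(K_m)\le C^-$. Then $\Gamma(K_m,C_t)<K_m$, so $C_t>C_m$. By \eqref{eq:Cbd}, $C_j\ge C_m$ for all $j\ge t$. Consequently
\[
K_{j+1}-K_m\le G(C_m)(K_j-K_m)\qquad(j>t).
\]
Since $G(C_m)>1$, capital becomes negative, which is impossible. So $K_t\ge K_m$ for all $t$.

Next let $z_t=K_{t+1}/C_t$. From $R_\ell\ge R$ and $M<G$,
\[
z_t\le\beta\,G(C_{t+1})K_{t+1}/C_{t+1}=\beta(1+z_{t+1}).
\]
Transversality gives $\beta^tz_t\to0$. Iterating forward, $z_t\le\beta/(1-\beta)$, so $K_t$ is bounded.

\textbf{Part 4} (Convergence). If $K_t$ has a limit $K_\infty$, then \eqref{eq:sys} gives $C_t\to\hat C(K_\infty)$, and \eqref{eq:sign} gives $K_\infty=K^*$. Suppose $K_{t+1}<K_t$ and $K_{t+1}\le K^*$ for some $t$. By \eqref{eq:step}, capital decreases strictly from then on, and by Part 3 it has a limit in $[K_m,K^*)$. This is a contradiction. In the same way, $K_{t+1}>K_t$ and $K_{t+1}\ge K^*$ cannot both hold.

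Therefore $K_{t+1}$ always lies between $K_t$ and $K^*$. The sequence is monotone and converges to $K^*$. All other variables are continuous functions of $(K_t,C_t)$ and converge as well.

\textbf{Part 5} (Uniqueness). By Parts 2 and 3, an equilibrium is determined by $C_0$. Suppose two equilibria from $K_0$ have $C_0<C_0'$. I claim that $K_t>K_t'$ and $C_t<C_t'$ for all $t\ge1$. Indeed, $K_t\ge K_t'$ and $C_t<C_t'$ imply
\begin{equation}\label{eq:gap}
K_{t+1}-K_{t+1}'>G(C_t)(K_t-K_t')\ge0.
\end{equation}
Then $C_{t+1}'<\bar C(K_{t+1}')<\bar C(K_{t+1})$. As $\mathbf r$ is nonincreasing in $K$ and $R_\ell$ is decreasing in $r$,
\[
\Phi(K_{t+1},C_{t+1}')\ge\Phi(K_{t+1}',C_{t+1}')=C_t'>C_t=\Phi(K_{t+1},C_{t+1}).
\]
Part 2 gives $C_{t+1}<C_{t+1}'$, which proves the claim. Now $G(C_t)\to G(\hat C(K^*))>1$. By \eqref{eq:gap}, the positive gap $K_t-K_t'$ is eventually increasing. This contradicts the convergence of both paths to $K^*$.

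\textbf{Part 6} (Existence). Let $K_-=\min\{K_0,K^*\}\ge K_m$ and $K_+=\max\{K_0,K^*\}$. I construct nonempty compact intervals $A_1\supseteq A_2\supseteq\cdots$ of positive values of $C_0$. On $A_t$, the iterates $K_1,\dots,K_t$ will be continuous functions with values in $[K_-,K_+]$, and $K_t$ will take every such value.

The interval $A_1$ exists because $\Gamma(K_0,\cdot)$ is a continuous bijection onto $\mathbb R$. Given $A_t$, Part 2 shows that $K_{t+1}$ is defined and continuous on it. By \eqref{eq:step}, $K_{t+1}\le K_-$ at a point where $K_t=K_-$, and $K_{t+1}\ge K_+$ at a point where $K_t=K_+$. So $K_{t+1}$ maps some compact subinterval $A_{t+1}$ exactly onto $[K_-,K_+]$. Any $C_0\in\bigcap_tA_t$ generates a positive solution of \eqref{eq:sys} with bounded capital, which is an equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sink}]
Let $f(k)=\sqrt k$, $\delta=0.1$, $\zeta=1$, $i=i_r=0.05$, $\beta=1/1.05$, $\chi=3/4$, and $\bar b=0$. Take $\gamma$ from \eqref{eq:gamma} with $(\hat r,\gamma_1,\gamma_2)=(2,\,0.04,\,0.85)$. Let $\eta'(\ell)=0.05\,\ell^{\,p}$ and $\kappa=a(2)+e(1)$. Then $G(C)=0.9+1/(2C)$ and $M(C)=0.9+1/(4C)$. The stationary values at $r=2$ are
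\[
\ell=1,\quad R_d=1.02,\quad R_\ell=1.1,\quad T=2.72,\quad E=0.6,\quad C=1.25,\quad C/K=0.3.
\]
By \eqref{eq:u} we can arrange that $D(\tau(2))=TK/C$, with any negative slope $D'$ at that point. Then $r=2$ is a stationary equilibrium, with $i_d>0$ and $s=n/3>0$. It is the only one by Proposition \ref{prop:main}.

Near this equilibrium, \eqref{eq:static} reads $K/C=D(\tau(r))/T(r)$. So $R_\ell$ is a $C^1$ function of $K/C$. By \eqref{eq:Tprime}, its elasticity $\psi$ at the stationary point satisfies
\[
\frac1\psi=R_\ell\Big(\frac ET+\frac1h\Big)+\frac{\ell R_\ell\tau'}{g}\,\frac{|D'|}{D}
=\frac{33}{136}+\frac{22}{p}+\frac{\ell R_\ell\tau'}{g}\,\frac{|D'|}{D}.
\]
Since $33/136<1/4$, we can take $p$ large and then choose $D'$ so that $\psi=4$. In log deviations $(\tilde K_t,\tilde C_t)$, system \eqref{eq:sys} has the linearization
\[
\tilde K_{t+1}=1.3\,\tilde K_t-0.7\,\tilde C_t,\qquad
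4\tilde K_{t+1}-\tfrac{31}{11}\,\tilde C_{t+1}=\tilde C_t.
\]
By the implicit function theorem, \eqref{eq:sys} defines a $C^1$ forward map near the stationary point. Its Jacobian there has characteristic polynomial $\lambda^2+\frac3{62}\lambda-\frac{143}{310}$. This is negative at $0$ and positive at $\pm1$, so both roots lie in $(-1,1)$. Every $(K_0,C_0)$ close enough to the stationary point therefore generates a convergent solution of \eqref{eq:sys}, along which $i_d>0$ and $s>0$. Each of these solutions is an equilibrium.
\end{proof}

\end{document}
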